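# Asymptotic normality and global envelopes for the partial $K$ function

Claude

*Autonomous unpublished manuscript*

## Abstract

The partial $K$ function describes the interaction between two types of point after the linear effect of $q$ further types has been removed. Its multitaper estimator is currently supported by a limit for the expectation at a single wavenumber. We prove a functional central limit theorem for the estimated curve, at the parametric rate, for every fixed number of tapers $M>q$. The processes are planar, with $4+\delta$ moments and sufficiently fast polynomial strong mixing. The limit is the one that would arise if the prediction kernels were known, plus an independent Gaussian term which we identify. Subsampling then gives confidence bands and null envelopes of asymptotically exact level.

## 1 Introduction

Two species of tree can appear to attract each other only because both follow a third. Grainger et al. (2025a) introduced the partial $K$ function to remove such effects. They estimate it by forming a Schur complement of the multitaper spectral matrix at each wavenumber, and transforming back to space. Their Theorem S1 shows that, with $P$ processes and $M>P$ tapers, the expectation of this Schur complement converges to $(1-q/M)$ times the partial spectrum. This justifies their debiasing factor.

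To interpret an estimated curve, we also need to know how far it can fall from the truth. That theorem does not give consistency, a rate or a limit law. Its authors leave null envelopes as an open problem, and report that natural resampling schemes can reject about 40% of the time at a nominal 5% level.

The difficulty is that, for fixed $M$, the spectral matrix is not consistently estimated at any wavenumber, so the Schur complement cannot be linearised. It is also discontinuous where the covariate block loses rank. Thus we must sum many noisy, non-smooth terms and control both their bias and their dependence.

This paper makes four contributions. First, we prove that the debiased estimator converges uniformly at the parametric rate, with a centred Gaussian limit, whenever $M>q$. This is the whole range in which it is defined. Second, we identify the exact cost of not knowing the prediction kernels. Third, we give asymptotically exact global envelopes, without a model for the processes. Finally, we obtain the null distribution in closed form for two types of offspring with a common parent.

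## 2 Background

### 2.1 Partial summary statistics

We consider $P$ point processes $N_a$ on $\mathbb R^2$. They comprise the processes of interest $X$ and $Y$, which may be equal, and $q\ge1$ covariate processes $Z$. Write $N$ for their sum, $\lambda_a$ for the intensities and $N_a^0(dx)=N_a(dx)-\lambda_a dx$. Euclidean and Frobenius norms, areas and cardinalities are all denoted by $|\cdot|$.

**Assumption 1 (Second-order structure).** The processes are jointly homogeneous and jointly simple, with $0<\lambda_a<\infty$. Their matrix of reduced covariance measures is $\operatorname{diag}(\lambda)\delta_0+c(u)du$, where $c$ is bounded and $\int(1+|u|)^2|c(u)|du<\infty$. The spectral matrix $f(k)=\operatorname{diag}(\lambda)+\int e^{-2\pi ik\cdot u}c(u)du$ is invertible for every $k$.

Let $D_r=\{u:0<|u|\le r\}$, whose indicator has Fourier transform $\varphi_r(k)=r\mathcal J_1(2\pi r|k|)/|k|$, with $\mathcal J_\nu$ the Bessel function. The partial statistics are
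$$f_{XY\bullet Z}=f_{XY}-f_{XZ}f_{ZZ}^{-1}f_{ZY},\qquad g=f_{XY\bullet Z}-\lambda_X\delta_{XY},$$
$$C(r)=\int\varphi_r(k)g(k)\,dk,\qquad K(r)=\pi r^2+\frac{C(r)}{\lambda_X\lambda_Y}.$$
We omit the subscript $XY\bullet Z$ on $C$ and $K$.

Let $\mathcal W$ be the algebra of Fourier transforms of measures $t\delta_0+v(u)du$ with $\int(1+|u|)^2|v(u)|du<\infty$.

**Proposition 1 (Existence of the prediction kernel).** Under Assumption 1, $g$ and the entries of $f_{XZ}f_{ZZ}^{-1}$ belong to $\mathcal W$, with $t=0$ and $v$ bounded. With $Z$ ordered first, there is a lower triangular matrix $T$ with entries in $\mathcal W$ such that $TfT^*=I$ and $T(-k)=\overline{T(k)}$.

*Proof.* See Section S1.

We can therefore define the centred residual process $\varepsilon_X^0=\sum_a\mu_{Xa}*N_a^0$. Here $\mu_{XX}=\delta_0$, the row $\mu_{XZ}$ has transform $-f_{XZ}f_{ZZ}^{-1}$, and any remaining entry is zero. Define $\varepsilon_Y^0$ in the same way. The residual pair count is
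$$S_r(A)=\int_A\varepsilon_Y^0(x+D_r)\,\varepsilon_X^0(dx).$$

### 2.2 Estimation

We observe the processes on $L\mathcal R$, where $\mathcal R\subset[0,1]^2$ is fixed, and let $n=L^2\to\infty$.

**Assumption 2 (Tapers).** The row vector $h=(h_1,\dots,h_M)$, with $M>q$ fixed, consists of real, orthonormal, Lipschitz functions on $\mathbb R^2$ which vanish outside $\mathcal R$. Its Fourier transform $H$ is integrable.

Products of sine tapers are an example. Put $\omega=|h|^2/M$ and
$$\hat\lambda_a=\frac1n\int\omega(x/L)N_a(dx),\qquad \hat J_a(k)=\frac1L\int h(x/L)e^{-2\pi ik\cdot x}\{N_a(dx)-\hat\lambda_a dx\}.$$
We use this tapered intensity estimate because it removes self-pairs from the periodogram exactly. For a $q\times M$ matrix $z$ with pseudoinverse $z^+$, let $\Pi(z)=I-z^+z$. The debiased Schur complement is
$$\hat f_{XY\bullet Z}=\hat J_X\Pi(\hat J_Z)\hat J_Y^*/(M-q).$$

Let $\Omega=\{k\in L^{-1}\mathbb Z^2:0<|k|\le\kappa\}$, where $\kappa=\kappa_n$ and $L\kappa$ is an integer. The direct estimator is
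$$\hat C(r)=\frac1n\sum_{k\in\Omega}\varphi_r(k)\{\hat f_{XY\bullet Z}(k)-\hat\lambda_X\delta_{XY}\},\qquad \hat K(r)=\pi r^2+\frac{\hat C(r)}{\hat\lambda_X\hat\lambda_Y},$$
with the last ratio set to zero if its denominator vanishes.

The rotationally averaged estimator $\hat C^{\rm rot}$ of Grainger et al. (2025a), with their suggested spacing, replaces $\varphi_r(k)$ by
$$\varphi^{\rm rot}_r(k)=\frac{n}{|\Omega\cap\mathcal S_k|}\int_{\mathcal S_k}\varphi_r .$$
Here $\mathcal S_k$ is the shell $\{i-1<L|k'|\le i\}$, $i\in\mathbb N$, containing $k$. Write $C^{\rm rot}_n(r)=n^{-1}\sum_\Omega\varphi_r^{\rm rot}g$ for the same quadrature applied to the true spectrum.

**Assumption 3 (Highest wavenumber).** For some $\gamma>0$ we have $n^\gamma\le\kappa\le n^{1-\gamma}$, and
$$n^{1/2}\int_{|k|>\kappa/2}|k|^{-3/2}|g(k)|\,dk\to0.$$

If $g$ is integrable, as Grainger et al. (2025a) assume, then $\kappa\asymp n^{1/3}$ suffices. Non-integrable spectra are also allowed: if $g=O(|k|^{-3/2})$, the rate produced by a jump at a hard-core distance, we can take $\kappa\asymp n^{2/3}$.

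**Assumption 4 (Moments and mixing).** For some $\delta>0$, $\mathbb E N([0,1]^2)^{4+\delta}<\infty$. For some constant $C_0$, and all events $F$ and $F'$ determined by the pattern in Borel sets $A$ and $A'$,
$$|\mathbb P(F\cap F')-\mathbb P(F)\mathbb P(F')|\le C_0(1+|A|)\{1+\operatorname{dist}(A,A')\}^{-\beta}.$$

## 3 Limit theory

### 3.1 Comparison to existing results

Grainger et al. (2025b) prove asymptotic normality of tapered Fourier transforms at finitely many fixed wavenumbers, on which the debiasing theorem rests. Yang and Guan (2024) treat linear functionals of the periodogram of a point process. Biscio and Svane (2021) and Svane et al. (2023) prove functional limit theorems for the ordinary $K$ function. These statistics are linear or quadratic in the pattern, up to intensity estimation, whereas $\hat C$ is not.

Nonlinear functionals of the periodogram have been studied through Edgeworth expansions by Janas and von Sachs (1995), Faÿ et al. (2002) and Faÿ (2008), and we borrow that strategy. Their results concern scalar linear time series, with regularity conditions on the innovation law. We need neither a linear representation nor a Cramér condition.

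Lemma S3 below is a version of the cumulant expansion of Barbour (1986), for which Erdős et al. (2019) and Liu and Austern (2022) give dependent forms. Section S5.4 combines it with the characteristic function method of Tikhomirov (1980) and the Gaussian divergence representation used by Nourdin and Peccati (2009).

### 3.2 The functional central limit theorem

The tapers enter the limit through two constants. For $j\in\mathbb Z^2$, let
$$A_j=\int h(x)^\top h(x)e^{-2\pi ij\cdot x}dx,\qquad z_j=\int e^{-2\pi ij\cdot x}\,\mathcal B(dx)h(x),$$
where $\mathcal B$ is a column of $q$ independent standard complex white noises. Set
$$\rho=\int\omega^2,\qquad \tau=\frac1{(M-q)^2}\sum_{j\in\mathbb Z^2}\mathbb E\,|\Pi(z_0)A_j\Pi(z_j)|^2 .$$

Let $(\mathbb G(r),\zeta_X,\zeta_Y)$ be centred Gaussian, with covariances equal to the long-run covariances of $(S_r,N_X,N_Y)$. For example,
$$\operatorname{cov}\{\mathbb G(r),\mathbb G(s)\}=\lim_{L\to\infty}L^{-2}\operatorname{cov}\{S_r([0,L]^2),S_s([0,L]^2)\}.$$
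Let $\mathbb H$ be an independent centred Gaussian process with
$$\operatorname{cov}\{\mathbb H(r),\mathbb H(s)\}=\int\varphi_r\varphi_s\,(f_{XX\bullet Z}f_{YY\bullet Z}+f_{XY\bullet Z}^2).$$

**Theorem 1 (Functional central limit theorem).** There is a finite $\beta_0=\beta_0(\delta,\gamma,P,M)$ such that, under Assumptions 1–4 with $\beta\ge\beta_0$, the following hold for every $R<\infty$.

(a) Jointly in distribution, in the uniform topology on $[0,R]$,
$$\sqrt n(\hat C-C)\Rightarrow\mathbb F:=\sqrt\rho\,\mathbb G+\sqrt{\tau-\rho}\,\mathbb H,\qquad \sqrt n(\hat\lambda_a-\lambda_a)\Rightarrow\sqrt\rho\,\zeta_a\quad(a=X,Y).$$
Consequently,
$$\sqrt n(\hat K-K)\Rightarrow\frac{\mathbb F-\sqrt\rho\,(\zeta_X/\lambda_X+\zeta_Y/\lambda_Y)\,C}{\lambda_X\lambda_Y}.$$

(b) The constants satisfy $\rho<\tau\le\rho M/(M-q)$.

(c) Uniformly on $[0,R]$, $\sqrt n(\hat C^{\rm rot}-C_n^{\rm rot})=\sqrt n(\hat C-C)+o_p(1)$.

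*Proof.* See Section S5.

The proof shows that $\sqrt\rho\,\mathbb G$ is the limit obtained with the true prediction kernels. Estimating them adds independent noise which depends on the processes only through their partial spectra. Its variance factor $\tau-\rho$ is always positive, and at most $\rho q/(M-q)$.

### 3.3 Global envelopes

The law of $\mathbb G$ involves fourth-order properties, so a resampling scheme need not be valid even if it reproduces every spectrum. We instead use subsampling (Politis and Romano, 1994).

Let $L'\to\infty$ with $L'/L\to0$. For each $y\in\mathbb Z^2$ with $y+L'\mathcal R\subset L\mathcal R$, let $\hat K_y$ be the estimator on that subregion, with highest wavenumber $\kappa_{L'^2}$. For $0<\alpha<1$, let $\hat t_\alpha$ be the empirical $1-\alpha$ quantile of the values $L'\sup_{r\le R}|\hat K_y(r)-\hat K(r)|$.

**Theorem 2 (Asymptotically exact envelopes).** Under the conditions of Theorem 1,
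$$\mathbb P\{|\hat K(r)-K(r)|\le\hat t_\alpha/L\text{ for all }r\le R\}\to1-\alpha.$$
Thus the test which rejects when $\hat K$ leaves the envelope $\pi r^2\pm\hat t_\alpha/L$ has limiting level $\alpha$ if $K(r)=\pi r^2$ on $[0,R]$, and limiting power one otherwise. When $g=0$, the limiting level is also $\alpha$ for the rotationally averaged estimator.

*Proof.* See Section S6.

## 4 Example

Let $Z$ be Poisson, and let $X$ and $Y$ form independent Poisson clusters around it, with Gaussian displacements. This is the independent offspring model of Grainger et al. (2025a), for which $f_{XY\bullet Z}=0$, $f_{XX\bullet Z}=\lambda_X$ and $f_{YY\bullet Z}=\lambda_Y$.

Here $c$ has Gaussian decay, $\det f=\lambda_X\lambda_Y\lambda_Z$, and all moments are finite. The mixing coefficient is at most four times the probability that some cluster meets both $A$ and $A'$. This probability is at most $\sum_{a,a'}\int_A\int_{A'}c_{aa'}(x-y)\,dx\,dy$. Hence Assumptions 1 and 4 hold for every $\beta$.

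Given $Z$, the residuals are independent compensated Poisson processes. The Poisson isometry therefore gives $\operatorname{cov}\{\mathbb G(r),\mathbb G(s)\}=\lambda_X\lambda_YK_{XY}(r\wedge s)$, where $K_{XY}$ is the ordinary cross $K$ function. By Plancherel's theorem, $\mathbb H$ has covariance $\lambda_X\lambda_Y\pi(r\wedge s)^2$. So $\sqrt n\{\hat K(r)-\pi r^2\}$ converges to a standard Brownian motion evaluated at time
$$\frac{\rho K_{XY}(r)+(\tau-\rho)\pi r^2}{\lambda_X\lambda_Y}.$$
The common parent disappears from the partial $K$ function, but remains in the variance of its estimator.

## 5 Discussion

A fixed number of tapers, even $q+1$, is enough for inference at the parametric rate. There are three limitations. First, we require faster mixing than is needed at a single wavenumber, and we do not determine the smallest possible $\beta_0$. Second, the results are planar and asymptotic, and do not select $L'$ for a given data set. Third, the rotationally averaged estimator is centred at its own quadrature. This is exact when $g=0$, but for confidence bands away from that null, Theorem 2 covers only the direct estimator.

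# Supplementary material

## S1 Proof of Proposition 1

By the Riemann–Lebesgue lemma, $f(k)\to\operatorname{diag}(\lambda)$ at infinity, so $f$ is uniformly positive definite. The weighted Wiener–Lévy theorem states that $F\circ v\in\mathcal W$ if $v\in\mathcal W$ and $F$ is holomorphic near the closure of the range of $v$ (Gelfand et al., 1964). Cramer's rule therefore puts the entries of $f_{ZZ}^{-1}$ in $\mathcal W$. The Cholesky recursion does the same for the inverse Cholesky factor $T$, and uniqueness gives its symmetry. Finally, the elements with $t=0$ and bounded density form an ideal, which contains the entries of $f-\operatorname{diag}(\lambda)$. ∎

The same argument without the weight shows that Assumptions 4 and 5 of Grainger et al. (2025a) follow from their Assumptions 1–3.

## S2 Truncation and cumulants

Decreasing $\delta$, we assume that $\delta\le1$ and $\eta:=\delta/\{16(4+\delta)\}\le\gamma/4$. In particular, $\eta\le1/80$. Put
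$$b=n^{1/(4+\delta)}=n^{1/4-4\eta},\qquad m=n^{\eta/20}.$$
A *cell* is a square $i+[0,1)^2$ with $i\in\mathbb Z^2$. Wavenumbers lie in $L^{-1}\mathbb Z^2$ unless integrated over. Constants in $\lesssim$ do not depend on $n$, on wavenumbers or on $r\le R$.

A quantity is *negligible* if it is $O(n^{-D})$, where $D$ can be made as large as required by increasing the orders of expansions and moments, and then $\beta$. We use only finitely many such orders, depending on $\delta,\gamma,P,M$. This determines $\beta_0$.

Obtain $N'$ from $N$ by deleting every point with more than $b$ points within distance 2. Then $N'$ is homogeneous and has at most $b$ points per cell. It differs from $N$ on a given cell with probability $o(1/n)$, so they agree on $[0,L]^2$ with probability tending to one. We henceforth compute the estimators from $N'$.

Let $\lambda'$ be its intensity and $\xi$ its centred version. Hölder's inequality gives, for any cells $Q$ and $Q'$,
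$$|\lambda-\lambda'|\lesssim b/n,\qquad \mathbb E\big[|\xi-N^0|(Q)\,(|\xi|+|N^0|)(Q')\big]\lesssim b^2/n=n^{-1/2-8\eta}.\tag{S1}$$
Moreover, $\mathbb E|\xi|(Q)^l$ is $O(1)$ for $l\le4$ and $O(b^l/n)$ for $l\ge5$.

**Lemma S1.** Let $s>l\ge2$ and $u\in\mathbb Z^2$. Suppose that each $Y_i$, $i\in\mathbb Z^2$, is determined by the pattern within a fixed distance of $\{i,i+u\}$. Uniformly in $u$ and $i_1$,
$$\sum_{i_2,\dots,i_l}|\operatorname{cum}(Y_{i_1},\dots,Y_{i_l})|\lesssim\sup_i\|Y_i\|_s^l.$$
After removing $O(m^{2(l-1)})$ tuples, the sum is a negligible multiple of the right side. The $l$ arguments may come from different families.

*Proof.* Define the gap of a tuple to be the largest distance between two non-empty groups into which its sets $\{i_a,i_a+u\}$ can be split. Given $i_1$, there are $O\{(1+t)^{2(l-1)}\}$ tuples with gap at most $t$.

A cumulant vanishes for independent groups. It is therefore a finite sum of products of moments, each containing a covariance between the groups. The covariance inequality of Davydov (1968) and Hölder's inequality bound it by a multiple of $(1+\text{gap})^{-\beta(1-l/s)}\sup\|Y_i\|_s^l$. Sum over all gaps, or over gaps exceeding $m$. ∎

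Define the $P\times M$ matrices
$$W_k=T(k)\frac1L\int e^{-2\pi ik\cdot x}\,\xi(dx)h(x/L).$$
Define $\Xi_k$ likewise, with $T=I$ and with $P$ independent standard real white noises in place of $\xi$. We regard these matrices as real vectors. The *standard law* is that of $\Xi^\circ\sim\mathcal N(0,I/2)$.

Let $\Delta_l(k_1,\dots,k_l)$ be the joint cumulant tensor of $W_{k_1},\dots,W_{k_l}$ minus that of $\Xi_{k_1},\dots,\Xi_{k_l}$. We say it has *size* $S$ if, up to a negligible error, each entry has the form $\int\prod_a d_a(k_a,y)\,\nu(dy)$. Here $|d_a|\le1$, and the complex measure $\nu$ has total variation $O(S)$ and does not depend on the wavenumbers.

**Lemma S2.** (i) The tensors $\Delta_2,\Delta_3,\Delta_4$ have sizes $n^{-1/2}$, $m^4n^{-1/2}$ and $m^6n^{-1}$. For $l\ge5$, $\Delta_l$ has size $(m^2bn^{-1/2})^l$.

(ii) There is a fixed even summable $\theta:\mathbb Z^2\to[0,\infty)$ such that, writing $\theta_k=\theta(Lk)$,
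$$|H(Lk)|\lesssim\theta_k,\qquad |\operatorname{cov}(W_k,W_{k'})|+|\operatorname{cov}(\Xi_k,\Xi_{k'})|\lesssim\theta_{k-k'}+\theta_{k+k'},$$
$$|\operatorname{cov}(\Xi_k)-I/2|\lesssim\theta_{2k},\qquad |\Delta_3(k_1,k_2,k_3)|\lesssim n^{-1/2}\sum_\pm\theta_{k_1\pm k_2\pm k_3}.$$

*Proof.* (i) For $l\ge3$, split each transform into cells and apply Lemma S1. The moment–cumulant formula represents the $O(nm^{2(l-1)})$ remaining terms in the required form, each with mass $O\{n^{-l/2}\mathbb E|\xi|(Q)^l\}$.

For $l=2$, the same argument and (S1) show that replacing $\xi$ by $N^0$ has size $m^2b^2/n\le n^{-1/2}$. Let $\check T$ and $\breve C$ be the measures with transforms $T$ and $f$. After this replacement, the complex covariance of columns $a$ and $a'$ of $W_k$ and $W_{k'}$ is
$$\iiint e^{-2\pi ik\cdot(s+u-t)}\check T(ds)\breve C(du)\check T(dt)^\top\int h_a\Big(x+\frac{u-t}L\Big)h_{a'}\Big(x-\frac tL\Big)e^{-2\pi iL(k-k')\cdot x}dx.$$
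Removing the shifts from the tapers has size $1/L$. Since $TfT^*=I$, what remains is the covariance for $\Xi$. Replacing $k'$ by $-k'$ covers the pseudo-covariances.

(ii) By homogeneity,
$$\operatorname{cum}\Big(\int v_1d\xi,\dots,\int v_ld\xi\Big)=\int\mathcal C\{v_1(x+\cdot),\dots,v_l(x+\cdot)\}\,dx,$$
where $\mathcal C$ is the cumulant with its first integral restricted to $[0,1)^2$. By Lemma S1, its expansion over cells converges uniformly for $|v_a|\le1$.

Take $v_a(x)$ to be a component of $L^{-1}h(x/L)e^{-2\pi ik_a\cdot x}$. Insert a factor $\phi(x/L)$, where $\phi$ is real, smooth, compactly supported and equal to one on $[-1,1]^2$. Expanding each taper in its Fourier integral bounds the cumulant by a multiple of
$$n^{1-l/2}\,(|\hat\phi|*|H|^{*l})\Big(L\sum_a k_a\Big).$$
Take $\theta=\sum_{l=1}^3|\hat\phi|*|H|^{*l}$. This is summable on $\mathbb Z^2$, since $H$ is integrable and $\hat\phi$ decays rapidly. The claims for $H$ and $\Xi$ follow from $h=\phi h$. ∎

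Call the $l$ arguments of $\Delta_l$ its *legs*. By (i), each leg costs at most $m^2n^{-1/6}$, and at most $m^2n^{-1/4}$ if $l\ne3$. By (ii), the covariance operators of $(W_k)_k$ and $(\Xi_k)_k$ are uniformly bounded.

## S3 Two expansions

**Lemma S3.** Let $\mathbf W=\sum_iY_i$ be a sum of $O(n)$ centred random vectors, with $Y_i$ determined by the pattern within a fixed distance of $i$. Let $v$ be a smooth vector field. Suppose that the dimension, the $|Y_i|$, and the derivatives of $v$ up to order $s$ on the ball of radius $\sum\|Y_i\|_\infty$ are bounded by powers of $n$. Then, up to a negligible error,
$$\mathbb E[\mathbf W\cdot v(\mathbf W)]=\sum_{l=1}^{s-1}\frac1{l!}\langle\operatorname{cum}_{l+1}(\mathbf W),\mathbb E\nabla^lv(\mathbf W)\rangle+O\Big(nm^{2s}\,\mathbb E\sup|y_0\cdot\nabla^sv(\mathbf W')[y_1,\dots,y_s]|\Big).$$
In the supremum, the $y_a$ range over possible values of the summands. Also $\mathbf W'=\sum t_iY_i$, with $t_i\in[0,1]$ and all but $O(m^2)$ of the $t_i$ equal to one.

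*Proof.* Fix $i$, and let $\Sigma_t$ be the sum of the $Y_{i'}$ with $|i'-i|\le tm$. Let $A$ be a polynomially bounded tensor determined by these summands, and let $F$ be a derivative of $v$. Applying mixing entry by entry shows that $\mathbb E\langle A-\mathbb EA,F(\mathbf W-\Sigma_{t+1})\rangle$ is negligible. Thus, up to a negligible error,
$$\mathbb E\langle A,F(\mathbf W)\rangle=\langle\mathbb EA,\mathbb EF(\mathbf W)\rangle+\mathbb E\langle A-\mathbb EA,F(\mathbf W)-F(\mathbf W-\Sigma_{t+1})\rangle.$$
Expand the last difference about $\mathbf W$, with remainder at $\nabla^sv$. Each Taylor term has the form of the left side, with a higher derivative and with $t+1$ in place of $t$.

Start from $A=Y_i$ and $F=v$, iterate at most $s$ times, and sum over $i$. We obtain $\sum_{l<s}\langle c_l,\mathbb E\nabla^lv(\mathbf W)\rangle$ plus the stated remainder, where the deterministic tensors $c_l$ do not depend on $v$.

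For polynomials of degree less than $s$ the remainder vanishes, and the formula in the lemma is exact by the moment–cumulant relations. Compare the two formulae on the Appell polynomials of $\mathbf W$. Each has exactly one partial derivative with non-zero mean, and has polynomially bounded coefficients. It follows that $c_l$, symmetrised in its derivative indices, differs negligibly from $\operatorname{cum}_{l+1}(\mathbf W)/l!$. ∎

Say that a smooth function $G$ has *scale* $\epsilon$ if $|\nabla^lG(w)|\le C_l(1+|w|)^{8}\epsilon^{-l}$ for all $l\ge0$, with constants independent of $n$ and $\epsilon$.

**Lemma S4.** Fix $p$, and let $\mathbf W=(W_{k_1},\dots,W_{k_p})$ and $\boldsymbol\Xi=(\Xi_{k_1},\dots,\Xi_{k_p})$. Let $G$ have scale $\epsilon$. Suppose either that $\epsilon\ge n^{-1/8}$, or that $\epsilon\ge n^{-1/4}$ and $\operatorname{cov}(\boldsymbol\Xi)\ge I/4$. Then, up to a negligible error,
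$$\mathbb EG(\mathbf W)=\sum_{j=0}^{s}\frac1{j!}\mathbb E\,\mathcal L^jG(\boldsymbol\Xi),\qquad \mathcal L=\sum_{l=2}^s\frac{\langle\Delta_l,\nabla^l\rangle}{l!}.$$

*Proof.* Since $|\mathbf W|\lesssim bn^{1/2}$, we may cut $G$ off smoothly at radius $n$. Its Fourier transform is then polynomially bounded, and frequencies $|t|>n^\eta/\epsilon$ contribute negligibly to both sides.

For the other frequencies, put $\sigma^2=\operatorname{var}(t\cdot\boldsymbol\Xi)$ and $\Psi_l=i^l\langle\Delta_l,t^{\otimes l}\rangle/l!$. Then
$$\sum_{l=2}^s|\Psi_l|\lesssim n^{-\eta}(1+\sigma^2).\tag{S2}$$
Indeed, in the first case $|t|m^2n^{-1/6}\le n^{-\eta}$. In the second, Lemma S2 gives $|\Psi_l|\lesssim n^{-\eta}|t|^2$ for $l\le4$, and $|\Psi_l|\lesssim n^{-2\eta l}$ for $l\ge5$.

Let $F(u)=\mathbb Ee^{iut\cdot\mathbf W}$ and $E(u)=-u^2\sigma^2/2+\sum u^l\Psi_l$ for $0\le u\le1$. Apply Lemma S3 to the scalar $t\cdot\mathbf W$. Since $m^2bn^{-1/2}|t|\le n^{-2\eta}$, it shows that $F'-E'F$ is negligible. By (S2), $\operatorname{Re}\{E(1)-E(u)\}\le1$ for large $n$. Solving the differential equation shows that $F(1)-e^{E(1)}$ is negligible.

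Finally, truncating the series for $\exp(\sum\Psi_l)$ costs $O\{n^{-\eta s}(1+\sigma^2)^{s+1}e^{-\sigma^2/4}\}$. Fourier inversion completes the proof. ∎

## S4 Sums over wavenumbers

Say that $G$ has *rank* $\nu$ if $\mathbb E\nabla^lG(\Xi^\circ)=0$ for all $l<\nu$. Equivalently, $G$ is orthogonal to polynomials of degree less than $\nu$ under the standard law. In this section, $\Lambda$ is a set of at most $n^{2-\eta}$ wavenumbers.

**Lemma S5.** Suppose that the $G_k$ have rank $\nu\in\{1,2,3,4\}$ and satisfy $|\nabla^lG_k|\le C_l\epsilon^{-l}$ for all $l\ge0$, where $n^{-1/8}\le\epsilon\le1$. For even $p$,
$$\Big\|\sum_\Lambda G_k(W_k)\Big\|_p\lesssim\epsilon^{-2}|\Lambda|^{1/2}+|\Lambda|(m^2n^{-1/6})^\nu.$$
If $p=\nu=4$, the last term can be omitted. If $\nu=4$, $\epsilon=1$ and $|\Lambda|\lesssim n$, then replacing $W$ by $\Xi$ changes the second moment of the sum by $o(n)$.

*Proof.* Expand the $p$th power and apply Lemma S4. Each of the finitely many resulting terms is a product of tensors $\Delta_l$, whose legs act as derivatives on the $p$ factors.

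Split each factor $\nabla^lG_k(\Xi_k)$ into its *mean part* $\mathbb E\nabla^lG_k(\Xi^\circ)$ and the remaining *fluctuating part*. Gaussian integration by parts shows that the mean part is $O(1)$. It vanishes unless the factor carries at least $\nu$ legs.

A sum of fluctuating parts over $\Lambda$, with bounded coefficients, has $L^p$ norm
$$O(\epsilon^{-l-2}|\Lambda|^{1/2}).\tag{S3}$$
To see this, note that it has Lipschitz constant $O(\epsilon^{-l-1}|\Lambda|^{1/2})$ as a function of a Gaussian vector with bounded covariance operator. Gaussian concentration bounds its deviation from its expectation. That expectation is $O(\epsilon^{-l-2}\sum\theta_{2k})$, by interpolation between Gaussian covariances.

The representation in Lemma S2(i) makes the sums over the $p$ wavenumbers factorise. We can then apply Hölder's inequality and (S3). A leg on a fluctuating part costs at most $m^2n^{-1/6}/\epsilon=o(1)$. A mean part, together with its legs, costs at most $|\Lambda|(m^2n^{-1/6})^\nu$. This proves the first and last claims.

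Now let $p=\nu=4$, and consider a term with $t$ mean parts. Suppose first that no $\Delta_3$ has all its legs on mean parts. A $\Delta_3$ with $j\le2$ legs on mean parts costs
$$m^4n^{-1/2}\epsilon^{j-3}\le(m^2n^{-1/4}\epsilon^{-1/2})^j.$$
The right side also bounds the cost of any other tensor with $j$ such legs. Each mean part thus costs at most $|\Lambda|m^8n^{-1}\epsilon^{-2}\le\epsilon^{-2}|\Lambda|^{1/2}$.

Otherwise, choose a $\Delta_3$ with all its legs on mean parts. Fix the wavenumbers of the mean parts, bound this tensor by Lemma S2(ii), and treat the others as before. Some factor carries an odd number of its legs, so that wavenumber has a non-zero coefficient in the argument of $\theta$. Summing over it first, the mean parts cost at most
$$|\Lambda|^{t-1}(m^8n^{-2/3})^t\le|\Lambda|^{t/2},$$
because $t\le4$ and $|\Lambda|\le n^2$. ∎

For rougher functions we use the norm $\|G\|_*^2=\int G(w)^2e^{-|w|^2/2}dw$.

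**Lemma S6.** There is a constant $j_0$ such that the following hold, up to negligible errors, for wavenumbers with $|k|>j_0/L$ and functions of scale $n^{-1/4}$.

(i) $|\mathbb EG(W_k)|\lesssim\int|G(w)|e^{-|w|^2/2}dw$.

(ii) If the $G_k$ have rank 4, then $\mathbb E\{\sum_\Lambda G_k(W_k)\}^2\lesssim|\Lambda|\max\|G_k\|_*^2$.

With $\Xi$ in place of $W$, no smoothness is needed.

*Proof.* Call a pair *far* if both $|k\pm k'|>j_0/L$. For large $j_0$, the covariances of $\Xi_k$, and of $(\Xi_k,\Xi_{k'})$ for far pairs, are as close to $I/2$ as we wish. Thus Lemma S4 applies, and each derivative of the Gaussian density is $O(e^{-|w|^2/2})$. Moving the derivatives onto the density proves (i).

There are $O(|\Lambda|)$ pairs which are not far. We bound them by the Cauchy–Schwarz inequality and (i).

For far pairs, again move the derivatives onto the density. Replacing it by the standard density costs a multiple of
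$$\|G_k\|_*\|G_{k'}\|_*(\theta_{k-k'}+\theta_{k+k'}+\theta_{2k}+\theta_{2k'}),$$
which has the required sum. The terms that survive have at least four legs on each factor, and are bounded by a multiple of $\|G_k\|_*\|G_{k'}\|_*$ times their tensor coefficients. If a $\Delta_3$ occurs, these coefficients sum to $O(|\Lambda|)$ by the parity argument in Lemma S5. If not, they sum to $O(|\Lambda|^2m^{16}n^{-2})=O(|\Lambda|)$. ∎

**Lemma S7.** Let $Y_k$ be real random variables indexed by a band $t\le|k|<t+d$, with $t,d\ge1$. For $p\ge2$,
$$\Big\|\sup_{r\le R}\Big|\sum_k\varphi_r(k)Y_k\Big|\,\Big\|_p\lesssim t^{-3/2}d^{1/p}\max_{|y_k|\le1}\Big\|\sum_ky_kY_k\Big\|_p.$$
For the weights $\varphi_r^{\rm rot}-\varphi_r$, the right side gains a factor $(Lt)^{-1/3}+L^{-1}$.

*Proof.* Hankel's expansion gives $x^{1/2}\mathcal J_1(2\pi x)=\operatorname{Re}\{e^{2\pi ix}F(x)\}$, with $x^lF^{(l)}(x)$ bounded on $(0,\infty)$ for $l\le2$. Thus
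$$\varphi_r(k)=\operatorname{Re}\Big\{e^{2\pi ir|k|}\int_0^ry_k(s)\,ds\Big\},\qquad |y_k(s)|+|\partial_{|k|}y_k(s)|\lesssim t^{-3/2}s^{-1/2}.$$
For fixed $s$, put $E(r)=\sum_ke^{2\pi ir(|k|-t)}y_k(s)Y_k$. Apply $\sup|E|^p\lesssim\int_0^R(|E|^p+|E|^{p-1}|E'|)$ and Hölder's inequality, and then integrate over $s$.

A disc of radius $x$ centred at the origin contains $\pi x^2+O(x^{2/3})$ lattice points (Sierpiński, 1906). Hence $\varphi^{\rm rot}_r(k)$ is $1+O\{(L|k|)^{-1/3}\}$ times an average of $\varphi_r(k')$ over $\big||k'|-|k|\big|\le1/L$. The difference $\varphi_r^{\rm rot}-\varphi_r$ therefore has the same representation, with the stated gain in the bound on $y_k$. ∎

## S5 Proof of Theorem 1

### S5.1 Decomposition

Write $\hat W_k=T(k)\hat J(k)$. Split a generic matrix $w$ into its first $q$ rows $z$ and its remaining rows $e$. The residual transforms $E_a=\hat J_a-f_{aZ}f_{ZZ}^{-1}\hat J_Z$, for $a=X,Y$, are bounded linear combinations of the rows $e$ of $\hat W_k$. Since $\hat J_Z\Pi(\hat J_Z)=0$ and $\Pi(\hat J_Z)=\Pi(z)$,
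$$\hat f_{XY\bullet Z}=\frac{E_XE_Y^*}M+E_XB(z)E_Y^*,\qquad B(z)=\frac{\Pi(z)}{M-q}-\frac IM.$$
Denote the real parts of these terms by $Q_k(w)$ and $R_k(w)$. The imaginary parts cancel between $k$ and $-k$.

At full rank, $\operatorname{tr}B(z)=0$; this is where the debiasing factor is used. Hence $R_k$ averages to zero under right multiplication of either $e$ or $z$ by a Haar unitary matrix. It is also even in each of $e$ and $z$. A monomial of degree at most three has degree zero or one in one of these variables. Therefore **$R_k$ has rank 4**, as does its product with any bounded function invariant under both actions.

Fix a smooth non-increasing $\chi$, equal to one on $(-\infty,1]$ and zero on $[2,\infty)$. Let $\sigma(z)=1/|z^+|$ and $\chi_\epsilon(z)=\chi(\epsilon^2|z^+|^2)$ at full rank, and set both to zero otherwise. The identities
$$dz^+=-z^+dz\,z^++\Pi\,dz^*z^{+*}z^+,\qquad d\Pi=-\Pi\,dz^*z^{+*}-z^+dz\,\Pi$$
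show inductively that $\chi_\epsilon$ and $\chi_\epsilon B$ have $l$th derivatives of order $\epsilon^{-l}$.

Now $|z^+|^2$ is the sum of the inverse squared distances of each row from the span of the others. Under a centred isotropic Gaussian law, each distance is the norm of a Gaussian vector of real dimension $2(M-q+1)\ge4$. So, under such a law,
$$\mathbb P\{\sigma(z)\le\epsilon\}\lesssim\epsilon^4.\tag{S4}$$

Put $\epsilon_1=n^{-1/4}$ and $G_k=\chi_{\epsilon_1}R_k$. For $|k|\le j_0/L$ set $G_k=0$ instead, since these wavenumbers contribute $O_p(n^{-1/2})$ to $\sqrt n\,\hat C$.

We have $|\hat W_k-W_k|\lesssim\Theta\theta_k$, where $\Theta=L|\hat\lambda-\lambda'|=O_p(1)$. If this displacement is at most $\epsilon_1$ and $\sigma(z)>C\epsilon_1$, for a suitable constant $C$, then $\chi_{\epsilon_1}=1$ on the segment joining the two matrices. It follows that, for $|k|>j_0/L$,
$$|(Q_k+R_k)(\hat W_k)-(Q_k+G_k)(W_k)|\lesssim(1+|W_k|+\Theta)^2\big\{\Theta\theta_k/\epsilon_1+1(\sigma(z)\le C\epsilon_1)\big\},$$
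where $z$ belongs to $W_k$.

Both $\varphi_r$ and $\varphi_r^{\rm rot}$ are $O\{(1+|k|)^{-3/2}\}$, and this bound sums to $O(n\kappa^{1/2})$ over $\Omega$. After weighting, summing and dividing by $\sqrt n$, the first error term is $O_p(n^{-1/4})$. The indicator is at most $1-\chi_{2C\epsilon_1}$, so Lemma S6(i) and (S4) make the second $O_p\{(\kappa/n)^{1/2}\}$.

Set $X_k=Q_k(W_k)-\hat\lambda_X\delta_{XY}-\operatorname{Re}g(k)$. We have shown that, uniformly in $r$,
$$\sqrt n\Big\{\hat C(r)-\frac1n\sum_\Omega\varphi_rg\Big\}=\frac1{\sqrt n}\sum_\Omega\varphi_rX_k+U(r)+o_p(1),\qquad U(r)=\frac1{\sqrt n}\sum_\Omega\varphi_rG_k(W_k).\tag{S5}$$
The same holds with the rotational weights.

### S5.2 The quadratic part

By Lemmas S1 and S2, $\mathbb EX_k$ and $\|\hat\lambda-\lambda\|_2$ are $O(n^{-1/2})$, and
$$|\operatorname{cov}\{Q_k(W_k),Q_{k'}(W_{k'})\}|\lesssim\theta_{k-k'}+\theta_{k+k'}+1/n.$$
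Thus, for $|y_k|\le1$,
$$\Big\|\sum_\Lambda y_kX_k\Big\|_2\lesssim|\Lambda|^{1/2}+|\Lambda|n^{-1/2}.\tag{S6}$$

**Smoothing the cut-off.** Put $\varpi(k)=\chi(|k|-\kappa+2)$. By (S6) and Lemma S7, inserting $\varpi$ in the sum of the $X_k$ changes (S5) by $O_p(\kappa^{-1/2})$. Since $g$ is Lipschitz, inserting it in $n^{-1}\sum\varphi_rg$ costs at most a multiple of
$$\int_{|k|>\kappa/2}|k|^{-3/2}|g|+\kappa^{-1/2}/L=o(n^{-1/2}).$$
We may also include $k=0$ in both sums. Define
$$V(r)=n^{-1/2}\sum_k\varphi_r\varpi\,(X_k-\mathbb EX_k).$$

The inverse transform of $\varphi_r\varpi$ is
$$\iota_r(u)=\int_0^\infty2\pi r\mathcal J_1(2\pi rt)\mathcal J_0(2\pi|u|t)\varpi(t)\,dt.$$
This is $O(\log n)$. To see this, use $|\mathcal J_\nu(x)|\lesssim\min(1,x^{-1/2})$, directly when $|u|\ge r$, and after integrating by parts with $\mathcal J_0'=-\mathcal J_1$ when $|u|<r$. Every derivative of $\varphi_r\varpi$ is bounded, so also $|\iota_r(u)|\le C_Dn^2|u|^{-D}$ for every $D$.

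Write $[v]=\sum_{u\in\mathbb Z^2}\sup_{u+[-1,1]^2}|v|$. These two bounds, and $\|\iota_r-1_{D_r}\|_{L^2}\lesssim\kappa^{-1/2}$, give
$$[(1+|\cdot|)^2\iota_r]\le n^{o(1)},\qquad \|\iota_r-1_{D_r}\|_{L^1}\le n^{o(1)}\kappa^{-1/2}.\tag{S7}$$

Let
$$\psi_{aa',r}(u)=\iint1_{D_r}(u+s-t)\,\mu_{Xa}(ds)\mu_{Ya'}(dt),$$
and define $\tilde\psi$ likewise from $\iota_r$. By Proposition 1, (S7) carries over to $\tilde\psi$ and $\psi$. Also $[\psi_r]\lesssim1$ and $\|\psi_r-\psi_{r'}\|_{L^1}\lesssim|r-r'|$. Poisson summation gives
$$\sum_k\varphi_r\varpi\,Q_k(W_k)=\sum_{a,a'}\iint\tilde\Psi_{aa',r}(x,y)\,\xi_a(dx)\xi_{a'}(dy),$$
$$\tilde\Psi_r(x,y)=\frac{h(x/L)\cdot h(y/L)}M\sum_{j\in\mathbb Z^2}\tilde\psi_r(x-y+Lj).\tag{S8}$$

**Bias.** Poisson summation, Proposition 1 and (S7) give $n^{-1}\sum\varphi_r\varpi g=\int\varphi_r\varpi g+O(n^{o(1)-1})$. By Assumption 3, this is $C(r)+o(n^{-1/2})$.

By (S1), (S7) and (S8), replacing $N'$ by $N$ changes $n^{-1/2}\sum\varphi_r\varpi\,\mathbb EX_k$ by $O(n^{o(1)-8\eta})$. For $N$ itself, $\mathbb EX_k=O(1/n)$. This follows from $\int|u|^2|c|<\infty$ and
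$$\frac1M\int h(x+u/L)\cdot h(x)\,dx=1-\frac{\|h(\cdot+u/L)-h\|_{L^2}^2}{2M}=1+O(|u|^2/n).$$
The resulting contribution is $O\{(\kappa/n)^{1/2}\}$. Consequently, uniformly in $r$,
$$\sqrt n(\hat C-C)=V+U+o_p(1).\tag{S9}$$

**A moment bound.** Suppose that $|\Psi(x,y)|\le v(x-y)$, and that $\Psi$ vanishes for $x$ outside $O(n)$ cells. Let $I(\Psi)$ be $n^{-1/2}\iint_{x\ne y}\Psi\,d\xi\,d\xi$ minus its mean, with summation over types understood. We claim that, for even $p$ and some $\vartheta=\vartheta(\delta)>0$,
$$\|I(\Psi)\|_p\lesssim\|v\|_{L^1}^\vartheta[v]^{1-\vartheta}+n^{-\eta}[v].\tag{S10}$$

Fix $u\in\mathbb Z^2$, and let $Y_i$ be the integral over cells $i+u$ and $i$. Let $v_1$ and $v_\infty$ be the integral and supremum of $v$ on $u+[-1,1]^2$. Boundedness of $c$ gives $\|Y_i\|_1\lesssim v_1$. Moreover, $\|Y_i\|_{2+\delta/2}\lesssim v_\infty$ and $|Y_i|\lesssim b^2v_\infty$.

By interpolation to $L^{2+\delta/4}$ and Lemma S1, $n^{-1/2}\sum Y_i$ has standard deviation $O(v_1^\vartheta v_\infty^{1-\vartheta})$. Up to negligible multiples of $v_\infty^l$, its cumulant of order $l\ge3$ is at most a multiple of
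$$n^{1-l/2}m^{2(l-1)}b^{2(l-2)}v_\infty^l\le(n^{-\eta}v_\infty)^l.\tag{S11}$$
Convert cumulants to moments, and sum over $u$ by the inequalities of Minkowski and Hölder. This proves (S10). For $p=2$ the last term is absent, and the bound also holds for $N^0$.

**Tightness.** Put $\Psi_r(x,y)=\omega(x/L)\psi_r(x-y)$. In a non-zero term of (S8) with $j\ne0$, we have $h(y/L-j)=0$, so $|h(x/L)|\lesssim|x-y+Lj|/L$. In the term $j=0$, the taper factor is $\omega(x/L)+O(|x-y|/L)$. Thus (S7) and (S10) give
$$\|I(\tilde\Psi_r)-I(\Psi_r)\|_p\lesssim n^{-c_1},\qquad \|I(\tilde\Psi_r)-I(\tilde\Psi_{r'})\|_p\lesssim|r-r'|^\vartheta+n^{-c_1},$$
with $c_1>0$ independent of $p$.

The function $r\mapsto I(\tilde\Psi_r)$ also has a deterministic Lipschitz constant polynomial in $n$. Using this for very small increments, the second bound becomes $|r-r'|^{c_2}$, with $c_2>0$ independent of $p$. Kolmogorov's criterion, with $p>1/c_2$, gives tightness.

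The diagonal $x=y$ in (S8) contributes $\sum_a\sum_j\tilde\psi_{aa,r}(Lj)\sqrt n(\hat\lambda_a-\lambda_a')$ to $V$. The term with $a=X=Y$, if present, cancels the atom correction exactly. The other non-zero terms have $a\in Z$. Their coefficients converge uniformly to $\psi_{aa,r}(0)$, by (S7) and boundedness of the prediction densities. Hence $V$ is tight, and for each $r$ it is within $o(1)$ in $L^2$ of the centred version of
$$n^{-1/2}\sum_{a,a'}\iint\omega(x/L)\psi_{aa',r}(x-y)\,\xi_a(dx)\xi_{a'}(dy),\tag{S12}$$
now including the diagonal.

**Finite-dimensional limits.** Consider a linear combination of statistics (S12) and of the $\sqrt n(\hat\lambda_a-\lambda_a')$. By (S10), at arbitrarily small cost in $L^2$, we may truncate $\psi$ to a fixed range and make $\omega(x/L)$ constant on cells. We obtain $n^{-1/2}\sum\omega(i/L)Y_i$, with $Y_i$ centred, stationary, local and bounded by $O(b^2)$.

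Its higher cumulants vanish in the limit, as in (S11). Lemma S3, applied to exponentials, then gives asymptotic normality. By Lemma S1 and dominated convergence, the variance tends to $\rho$ times the corresponding long-run variance for $N^0$.

Finally, $S_r(A)$ differs from $\int_{x\in A}\int\psi_r(x-y)N^0(dx)N^0(dy)$ only by translating $A$ by $-s$ inside the integral against $\mu_{Xa}(ds)$. A fixed translation affects $O(L)$ cells of $[0,L]^2$, and the variance bound above is uniform in $s$. By dominated convergence, the long-run covariances agree. Thus
$$\big(V,\sqrt n(\hat\lambda-\lambda)\big)\Rightarrow\sqrt\rho\,(\mathbb G,\zeta).\tag{S13}$$

### S5.3 Tightness of the nonlinear part

For $\epsilon_1\le\epsilon\le1$, put $R_k^\epsilon=\chi_\epsilon(z)\chi(\epsilon^2|w|^2)R_k$. The function $\epsilon^2R^\epsilon_k$ satisfies the derivative bounds of Lemma S5. The difference $G_k-R_k^\epsilon$ has scale $\epsilon_1$, and both functions have rank 4. By (S4),
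$$\|G_k-R_k^\epsilon\|_*+\|R_k-R_k^\epsilon\|_*\lesssim\epsilon^2\qquad(|k|>j_0/L).\tag{S14}$$

Consider the contribution to $\mathbb E\sup|U|$ of a ring $t\le|k|<2t$, where $1\le t\le\kappa$. Choose $\epsilon=t^{-\gamma/100}$.

For $G_k-R_k^\epsilon$, split the ring into $O(t)$ bands of width one. Up to a negligible error, Lemmas S6 and S7 bound the contribution by a multiple of
$$n^{-1/2}\cdot t\cdot t^{-3/2}(nt)^{1/2}\epsilon^2=t^{-\gamma/50}.$$

For $R_k^\epsilon$, use bands of width $d=t^{\gamma/2}$. Each contains $O(ntd)$ wavenumbers, which is at most $n^{2-\eta}$ for large $n$. Lemmas S5 and S7, with $p=4$, give a multiple of
$$n^{-1/2}(t/d)\,t^{-3/2}d^{1/4}\epsilon^{-4}(ntd)^{1/2}=d^{-1/4}\epsilon^{-4}\le t^{-\gamma/50}.$$

Summing over dyadic rings, the wavenumbers $|k|\ge t_0$ contribute
$$O(t_0^{-\gamma/50})+o(1)\tag{S15}$$
to $\mathbb E\sup|U|$. For fixed $t_0$, Lemma S6 shows that the remaining part of $U$ and its derivative in $r$ have bounded second moments. Hence $U$ is tight.

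### S5.4 Normality and independence

**Lemma S8.** Let $U_0=n^{-1/2}\sum_\Lambda F_k(W_k)$, where $\Lambda\subset\Omega$ and $|\Lambda|\lesssim n$. Suppose that the real functions $F_k$ have rank 4 and satisfy $|\nabla^lF_k|\le C_l$ for all $l\ge0$. Let $V_0$ be a fixed real linear combination of values $V(r)$ and of the $\sqrt n(\hat\lambda_a-\lambda_a')$. Then
$$\mathbb Ee^{i(U_0+V_0)}=e^{-\mathbb EU_0^2/2}\,\mathbb Ee^{iV_0}+o(1).$$

*Proof.* Collect all $W_k$ with $|k|\le\kappa$, and the $\sqrt n(\hat\lambda_a-\lambda_a')$, in one vector $\mathbf W=\int\mathbf e_x\,\xi(dx)$. Here $x$ includes the type, and each coordinate of $\mathbf e_x$ is $O(n^{-1/2})$. Both $U_0$ and $V_0$ are functions of $\mathbf W$, and $V_0$ is a polynomial of degree two.

Define
$$v_k(w)=\int_0^1\mathbb E\nabla F_k\big(uw+\sqrt{1-u^2}\,\Xi^\circ\big)\,du.$$
This has rank 3, it and its derivatives are bounded, and Gaussian integration by parts gives $F_k=w\cdot v_k-\frac12\operatorname{div}v_k$. Let $\mathbf v$ have blocks $n^{-1/2}v_k(W_k)$ for $k\in\Lambda$, and zeros elsewhere. Then
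$$U_0=\mathbf W\cdot\mathbf v-\tfrac12\operatorname{div}\mathbf v.$$
We apply Lemma S3 to $\mathbf v\Phi$, where $\Phi=e^{i(tU_0+V_0)}$. All estimates are uniform for $t$ in bounded sets.

**Derivative bounds.** Write $\partial_x=\mathbf e_x\cdot\nabla$ and $u_x=\mathbf e_x\cdot\mathbf v$, and let $\partial^l$ denote any product of $l$ such derivatives. Outside an event of negligible probability,
$$|\partial^lU_0|+|\partial^{l-1}u_x|\lesssim n^{\eta-1/6-l/3},\qquad 1\le l\le s+1,\tag{S16}$$
simultaneously for all positions and at all points $\mathbf W'$ of Lemma S3.

For $l\ge4$, this follows from the deterministic bound $n^{(1-l)/2}$. For $l\le3$, each quantity is $n^{-(l+1)/2}$ times a sum of functions of rank $4-l$. Lemma S5 bounds its $L^p$ norm at $\mathbf W$ by $O(m^6n^{-1/6-l/3})$. Its Lipschitz constant in the positions is polynomial in $n$, so Markov's inequality on a polynomial net gives (S16) at $\mathbf W$. Moving to $\mathbf W'$ changes $\xi$ by mass $O(m^2b)=o(n^{1/3})$. The mean value theorem therefore extends the bound, successively for $l=3,2,1$.

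By (S7) and (S8), at all these points,
$$|\partial V_0|\lesssim m^2bn^{-1/2}\le n^{-1/4-2\eta},\qquad |\partial^2V_0|\lesssim m^2n^{-1/2}.$$
Hence $|\partial^l(u_x\Phi)|\lesssim n^{\eta-1/2}(mn^{-1/4})^l$. On the exceptional event all derivatives are polynomially bounded, so this bound also holds for the expected supremum.

**Higher-order terms.** By Lemma S1, the term of index $l$ in Lemma S3 is, up to a negligible error, at most a multiple of
$$nm^{2l}\,\mathbb E|\xi|(Q)^{l+1}\,\sup|\mathbb E\,\partial^l(u_x\Phi)|.\tag{S17}$$
This is $O(m^9n^{\eta-1/4})$ for $l=3$, and $O(bn^{\eta-1/2})$ for $l\ge4$. The remainder is $O\{n(m^3n^{-4\eta})^s\}$. All tend to zero when $s$ is large.

For $l=2$, expand $\partial^2(u_x\Phi)$. Every term except $iu_x\Phi\,\partial^2V_0$ is $O(n^{-1-\eta})$, and so contributes $O(m^4n^{-\eta})=o(1)$ by (S17).

Combine the exceptional term with the part of the $l=1$ term in which the derivative falls on the linear part of $V_0$. As $\nabla^2V_0$ is deterministic, their sum is exactly
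$$i\,\mathbb E\Big[\Phi\,n^{-1/2}\sum_\Lambda v_k(W_k)\cdot y_k\Big],\qquad y_k=\operatorname{cov}(W_k,V_0).$$
The covariance operator of $(W_k)$ is bounded, so $\sum|y_k|^2\lesssim\operatorname{var}V_0\lesssim1$. The indices with $|y_k|>n^{-1/4}$ therefore contribute $O(n^{-1/4})$ absolutely. The others contribute $o(1)$ by Lemma S5 with rank 3.

**The covariance term.** The part of the $l=1$ term in which the derivative falls on $\mathbf v$ combines with $-\frac12\operatorname{div}\mathbf v$ to give
$$\mathbb E\Big[\Phi\,n^{-1/2}\sum_\Lambda\operatorname{tr}\{(\operatorname{cov}W_k-I/2)\nabla v_k(W_k)\}\Big].$$
Here $\operatorname{cov}W_k-I/2=O(n^{-1/2})+O(\theta_{2k})$. Lemma S5 with rank 2, and summability of $\theta$, show that the expression is $o(1)$.

We conclude that $\mathbb E[U_0\Phi]=i\mathbb E[\Gamma\Phi]+o(1)$, where
$$\Gamma=\frac1n\sum_{k\in\Lambda}\sum_{k'}v_k(W_k)\cdot\operatorname{cov}(W_k,W_{k'})\,\nabla(tF_{k'}+Q'_{k'})(W_{k'}).$$
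Here $F_{k'}=0$ outside $\Lambda$, and $Q_{k'}'$ is the bounded multiple of $Q_{k'}$ occurring in $\sqrt n\,V_0$.

Each summand is $\theta_{k-k'}+\theta_{k+k'}$ times a function of scale one. By Lemma S4 and Gaussian interpolation, two such functions have covariance $O(n^{-1/4}+\sum\theta_{k_1\pm k_2})$, where $k_1$ ranges over one pair and $k_2$ over the other. Summing gives $\operatorname{var}\Gamma\to0$.

Since $\nabla Q'_{k'}$ is linear and $\mathbb E\nabla v_k(\Xi_k)=O(\theta_{2k})$, Lemma S4 and Gaussian integration by parts show that the $Q'$ terms contribute $o(1)$ to $\mathbb E\Gamma$. Thus $\Gamma=ts_n+o(1)$ in $L^2$, where $s_n$ is real, bounded and does not depend on $V_0$.

It follows that $\frac d{dt}\mathbb E\Phi=-ts_n\mathbb E\Phi+o(1)$, and hence
$$\mathbb E\Phi=e^{-t^2s_n/2}\,\mathbb Ee^{iV_0}+o(1).$$
Finally, $\|U_0\|_4\lesssim1$ by Lemma S5. Taking $V_0=0$ and passing to subsequences shows that $s_n-\mathbb EU_0^2\to0$. ∎

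### S5.5 The limiting covariance and the constants

Consider a linear combination of values $U(r)$. Restrict it to $|k|<t_0$ using (S15), and replace $G_k$ by $R_k^\epsilon$, with $\epsilon$ fixed, using (S14) and Lemma S6. Lemma S8 then applies. By Lemmas S5 and S6, as $n\to\infty$ and then $\epsilon\to0$, its variance may be computed from $R_k(\Xi_k)$.

Condition on the rows $z$ of $\Xi$ and apply Wick's formula to two terms $E_XBE_Y^*$, at $k$ and $k'$. The pairing within each term vanishes, because $\operatorname{tr}B=0$. The other two pairings are $O(|A_{L(k-k')}|^2)$ and $O(|A_{L(k+k')}|^2)$.

Fix the offset $j=L(k'-k)$ in the first, or $j=-L(k'+k)$ in the second, and let $k$ converge to a non-zero limit. The pseudo-covariances then vanish, and the two pairings converge to
$$f_{XX\bullet Z}f_{YY\bullet Z}\,t_j\quad\text{and}\quad f_{XY\bullet Z}^2\,t_j,\qquad t_j=\mathbb E\operatorname{tr}\{B(z_0)A_jB(z_j)A_j^*\}.$$
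Unitary invariance gives $\mathbb E\Pi(z_j)=(1-q/M)I$, and Parseval's identity gives $\sum|A_j|^2=M^2\rho$. Expanding $B$ therefore gives $\sum t_j=\tau-\rho$.

Dominated convergence and Riemann summation identify the covariance as $\tau-\rho$ times that of $\mathbb H$, restricted to $|k|<t_0$. Let $t_0\to\infty$. Together with tightness, (S9) and (S13), this proves the first part of (a). The delta method gives the second.

For (b), the inequality $|\Pi(z_0)A_j\Pi(z_j)|\le|\Pi(z_0)A_j|$ gives $\tau\le\rho M/(M-q)$.

For the lower bound, let $(e_j)$ and $(e_j')$ be two further independent copies of a row of $(z_j)$. The stationary field $e_jB(z_j)e_j'^*$ has long-run variance $\tau-\rho$. This is at least the long-run variance of its projection onto the fourth Wiener chaos.

By unitary equivariance, the second-chaos part of $B(z)$ is $t(z^*z-|z|^2I/M)$ for a constant $t$. This constant is non-zero, since $\operatorname{tr}\{B(z)z^*z\}=-|z|^2/M$. The projection has covariances $qt^2\int F(x)^2e^{2\pi ij\cdot(x_1-x_2+x_3-x_4)}dx$, where
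$$F(x)=\{h(x_1)\cdot h(x_2)\}\{h(x_3)\cdot h(x_4)\}-\frac1M\{h(x_2)\cdot h(x_3)\}\{h(x_1)\cdot h(x_4)\}.$$
By Fejér's theorem, its long-run variance is at least
$$qt^2\int F(x_1,x_2,x_3,x_1-x_2+x_3)^2\,dx_1dx_2dx_3.$$
This is positive, because $F$ is continuous and $F(x,x,x,x)=(1-1/M)|h(x)|^4$. This proves (b).

### S5.6 Rotational averaging

Subtract the two versions of (S5). By Lemma S6, the bound (S6) also holds for $X_k+G_k(W_k)$ on sets of at most $n^{2-\eta}$ wavenumbers. Applying Lemma S7 on unit bands, the expected supremum of the contribution from $|k|\ge1$ is at most a multiple of
$$\sum_{1\le t\le\kappa}t^{-1/2}\{(Lt)^{-1/3}+L^{-1}\}\lesssim(\kappa/n)^{1/6}\to0.$$

For $|k|<1$, the difference of the weights and its derivative in $r$ are $O\{(L|k|)^{-1/3}\}$. Split at $|k|=n^{-1/4}$, apply (S6) to the derivative, and integrate over $r$. The two parts contribute $O(n^{-1/4})$ and $O(n^{-1/12})$. This proves (c). ∎

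## S6 Proof of Theorem 2

Let $F$ be the distribution function of the supremum norm of the limit of $\sqrt n(\hat K-K)$. The limit is non-degenerate, since $\tau>\rho$ and $\operatorname{var}\mathbb H(r)>0$ for $r>0$. Hence $F(0)=0$. A centred Gaussian law on a separable Banach space is log-concave and gives positive mass to every ball about zero. Thus $F$ is continuous.

Let $\tilde F$ be the empirical distribution function of $L'\sup|\hat K_y-K|$. By homogeneity and Theorem 1, $\mathbb E\tilde F(t)\to F(t)$. As $\mathcal R$ contains a disc, the number of positions $y$ is of order $L^2$. Treating pairs with $|y-y'|\le3L'$ separately, Assumption 4 gives
$$\operatorname{var}\tilde F(t)\lesssim(L'/L)^2+L'^{\,2-\beta}\to0.$$
So $\tilde F\to F$ uniformly in probability.

Replacing $K$ by $\hat K$ moves all the subsample statistics by at most $L'\sup|\hat K-K|=o_p(1)$. Therefore $F(\hat t_\alpha)\to1-\alpha$ in probability, and Theorem 1 gives the coverage and the level. The power statement follows from $\hat t_\alpha/L\to0$ in probability and uniform consistency. If $g=0$, then $C_n^{\rm rot}=0$ for every $n$, so Theorem 1(c) allows the same proof for the rotationally averaged estimator. ∎
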